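# A short proof of norm-resolvent convergence for a strip with a fast oscillating boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borisov, Cardone, Faella and Perugia obtained five $L^2\to H^1$ resolvent estimates for elliptic operators in a strip with a rapidly oscillating boundary. We derive all five from one elementary averaging lemma and one energy identity. The proof is self-contained and improves two of the estimates. For a positive Robin coefficient on a boundary of period $\varepsilon$ and amplitude $\eta\gg\varepsilon$, the term $(\varepsilon/\eta)^{1/2}$ becomes $\varepsilon/\eta$. For a Robin coefficient with zeros, the logarithm disappears.

## 1. The theorem

### Setting

Write points of the plane as $(s,t)$, with $\partial_1=\partial_s$ and $\partial_2=\partial_t$. Let $b\ge0$ be Lipschitz and $1$-periodic, with maximum $b_*$. Let $\eta=\eta(\varepsilon)>0$ be bounded, with $b_*\eta<d$. (For $\eta=0$ there is no perturbation.) Put
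$$
h(s)=\eta\, b(s/\varepsilon),\qquad \Omega_0=\{0<t<d\},\qquad \Omega_\varepsilon=\{h(s)<t<d\}.
$$
The trace on the oscillating boundary and the length element are
$$
Tv(s)=v(s,h(s)),\qquad J=\sqrt{1+h'^2}.
$$
Integrals with no indicated domain are over $s\in\mathbb R$.

Let $A_{kj},A_j\in W^{1,\infty}(\Omega_0)$ be complex-valued, with $(A_{kj})$ Hermitian and bounded below by $c_0>0$. Let $A_0\in L^\infty(\Omega_0)$ and $a\in W^{1,\infty}(\Omega_0)$ be real. Set
$$
W_k[u]=\sum_{j=1}^2A_{kj}\partial_ju+\overline{A_k}\,u,\qquad
Z[u]=\sum_{j=1}^2A_j\partial_ju+(A_0-\mathrm i)u,
$$
$$
Q_D(u,v)=\int_D\big(W[u]\cdot\nabla\bar v+Z[u]\,\bar v\big).
$$
This is the form of the operator in [1], minus $\mathrm i(u,v)_D$, where $(\cdot,\cdot)_D$ is the inner product of $L^2(D)$.

Let $V=\{v\in H^1(\Omega_\varepsilon):v|_{t=d}=0\}$. For the Robin problem take $\mathcal V=V$. The Neumann problem is the case $a=0$. For the Dirichlet problem take $\mathcal V=\{v\in V:Tv=0\}$ and $a=0$. Given $f\in L^2(\Omega_0)$, the function $u_\varepsilon=(\mathcal H_\varepsilon-\mathrm i)^{-1}f\in\mathcal V$ is defined by
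$$
B_\varepsilon(u_\varepsilon,v):=Q_{\Omega_\varepsilon}(u_\varepsilon,v)+\int m\,Tu_\varepsilon\,\overline{Tv}=(f,v)_{\Omega_\varepsilon}
\quad(v\in\mathcal V),\qquad m:=J\,Ta.
$$
The limit solution $u_0=(\mathcal H_0-\mathrm i)^{-1}f$ and its form $B_0$ are defined in the same way on $\Omega_0$. On $t=0$ they carry either the Dirichlet condition or a Robin coefficient $a_0(s)$.

Finally, put
$$
\ell(\kappa)=\int_0^1\sqrt{1+\kappa^2b'(y)^2}\,dy,\qquad
\omega(\delta)=\sup_{x\in\mathbb R}\big|\{s\in[x,x+1]:Ta(s)<\delta\}\big|.
$$

**Theorem 1.** *For small $\varepsilon$,*
$$
\|u_\varepsilon-u_0\|_{H^1(\Omega_\varepsilon)}\le C\,(\eta^{1/2}+R)\,\|f\|_{L^2(\Omega_0)}
$$
*in each of the following cases, with $C$ independent of $\varepsilon$, $f$ and $\delta$.*

| | Condition on $t=h(s)$ | Condition on $t=0$ | $R$ |
|---|---|---|---|
| (a) | Dirichlet | Dirichlet | $0$ |
| (b) | Neumann | Neumann | $0$ |
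| (c) | Robin, $\eta/\varepsilon\to\alpha\in[0,\infty)$ | Robin, $a_0=\ell(\alpha)\,a(\cdot,0)$ | $\lvert\eta^2/\varepsilon^2-\alpha^2\rvert$ |
| (d) | Robin, $a\ge c_1>0$, $b$ nonconstant | Dirichlet | $\varepsilon/\eta$ |
| (e) | Robin, $a\ge0$, $b$ nonconstant | Dirichlet | $\big(\varepsilon/(\eta\delta)\big)^{1/2}+\omega(\delta)^{1/2}$, for any $\delta>0$ |

### Earlier results

Uniform resolvent estimates with amplitude comparable to the period go back to Oleinik, Shamaev and Yosifian [2] and Nazarov [3]. Chechkin, Friedman and Piatnitski [4] showed that very rapid oscillations turn a positive Robin condition into the Dirichlet condition.

Borisov, Cardone, Faella and Perugia [1] treat the present setting, with $b\in C^2$ and $A_{kj}\in W^{2,\infty}$. Their Theorems 1.1–1.3 are (a)–(c). Their Theorem 1.4 is (d), for $\eta/\varepsilon\to\infty$, with the larger term $R=(\varepsilon/\eta)^{1/2}$.

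Their Theorem 1.5 has the hypotheses of (e) and $\eta/\varepsilon\to\infty$. It also assumes that, for small $\delta$,
$$
\{a\le\delta,\ 0<t<(b_*+1)\eta\}\subset\bigcup_n\{|s-X_n|<\mu(\delta)\},
$$
where the points $X_n$ are uniformly separated and $\mu(\delta)\to0$ as $\delta\to0$. For $\delta=\delta(\varepsilon)\to0$, it gives
$$
R=\big(\varepsilon/(\eta\delta)\big)^{1/2}+\big(\mu(\delta)\,|\ln\mu(\delta)|\big)^{1/2}.
$$
This follows from (e). Indeed, if $Ta(s)<\delta$, then $a(s,t)<\delta$ for $t$ slightly above $h(s)$, so $|s-X_n|<\mu(\delta)$ for some $n$. Separation then gives $\omega(\delta)\le C\mu(\delta)$. Thus Theorem 1 contains all five theorems of [1].

Borisov and Suleimanov [5–7] have since obtained operator estimates for much more general boundaries, with Dirichlet, Neumann and mixed conditions. I know of no other proof that covers the Robin theorems of [1].

### What is new

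**The proof.** All five cases follow from a single estimate, Proposition 3, by choosing a trial function. No conormal derivative is taken on the oscillating boundary, and no cutoff is commuted through the form. The logarithmic trace inequality [1, Lemma 4.1], proved there by estimating a fourfold Fourier sum, is not needed. The lemma that averages the oscillations also handles the zeros of $a$.

The argument also repairs a step in the arXiv version of [1]. The proof of Theorem 1.3 there asserts that $J\,Ta-a_0$ is pointwise small. This fails for $a=1$, $\eta=\alpha\varepsilon>0$ and smooth nonconstant $b$, where the difference is small only on average.

**The estimates.** Cases (d) and (e) are stronger than in [1]. In particular, (d) shows that the term $(\varepsilon/\eta)^{1/2}$, described there as sharp, is not sharp in the $H^1$ norm. Section 5, which is not needed for the theorem, shows that neither term in (d) can be dropped.

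**Borrowed ideas.** The vertical cutoff of $u_0$, integration by parts against the primitive of a mean-zero function, and the splitting at the level $a=\delta$ all occur in [1]. Comparison with a trial function is the familiar principle behind Strang's lemma; see also [8, Proposition 2.5]. Borisov [9] controls perturbations of interior coefficients by their local means. The corrector in (d) is the usual first-order term for a large Robin coefficient; see [10] for that limit. No result from these papers is used below.

## 2. Standard preliminaries

Normalize $\|f\|_{L^2(\Omega_0)}=1$. Write $\|\cdot\|_1$ and $\|\cdot\|_{1,\varepsilon}$ for the norms of $H^1(\Omega_0)$ and $H^1(\Omega_\varepsilon)$, and $\|\cdot\|$ for $L^2$ norms. Throughout, $w\in H^1(\Omega_0)$ and $v\in V$.

For $r>0$, let $S_r=\Omega_0\cap\{t<2r\}$. Let $\chi_r(t)$ equal $1$ for $t\le r$, equal $0$ for $t\ge2r$, and be linear in between. Put $r_0=(b_*+1)\eta$, so that $h<r_0$.

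**Thin layers.** The one-dimensional Sobolev inequality on vertical segments gives
$$
\int\sup_t|w|^2\le C\|w\|_1^2,\qquad \int\sup_t|v|^2\le2\|v\|\,\|\partial_2v\|. \tag{1}
$$
Hence $T$ is bounded into $L^2(\mathbb R)$, uniformly in $\varepsilon$. Also, the $L^2$ norms of $w$ and $v$ over $\{t<2r\}$ are at most $Cr^{1/2}$ times their $H^1$ norms. By the product rule and Cauchy–Schwarz,
$$
\int_{\Omega_\varepsilon\cap S_r}|\nabla(w\bar v)|\le Cr^{1/2}\|w\|_1\|v\|_{1,\varepsilon}. \tag{2}
$$
If $w|_{t=0}=0$, then $|w(s,t)|^2\le t\int_0^t|\partial_2w(s,y)|^2dy$, and therefore
$$
\|Tw\|\le r_0^{1/2}\|w\|_1,\qquad \|w\|_{L^2(S_r)}\le2r\|\partial_2w\|_{L^2(S_r)}. \tag{3}
$$

**Coercivity.** In all five cases $m\ge-C$. Write $m_+=\max(m,0)$. By ellipticity and (1),
$$
\operatorname{Re}B_\varepsilon(v,v)\ge\frac{c_0}2\|\nabla v\|^2+\int m_+|Tv|^2-C\|v\|^2.
$$
Since $\operatorname{Im}B_\varepsilon(v,v)=-\|v\|^2$, we obtain
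$$
N(v)^2:=\|v\|_{1,\varepsilon}^2+\int m_+|Tv|^2\le C|B_\varepsilon(v,v)|. \tag{4}
$$
The same argument applies to $B_0$, and gives $\|u_0\|_1\le C$.

**Regularity on the straight strip.** From now on $W=W[u_0]$. The equation for $u_0$ reads $\operatorname{div}W=Z[u_0]-f$, and
$$
\|u_0\|_{H^2(\Omega_0)}+\|W\|_1\le C. \tag{5}
$$
In cases (b) and (c), the natural boundary condition is $W_2=a_0u_0$ on $t=0$.

For completeness, here is the usual proof of (5). Moving $A_0u_0$ to the right-hand side, we may suppose that all coefficients are Lipschitz. The translate $u_0^y=u_0(\cdot+y,\cdot)$ solves the problem with translated coefficients and data. Moreover, $|(f^y-f,w)|=|(f,w^{-y}-w)|\le C|y|\,\|w\|_1$. Hence $|B_0(u_0^y-u_0,w)|\le C|y|\,\|w\|_1$ for $w$ in the form domain. Coercivity gives $\|u_0^y-u_0\|_1\le C|y|$, so $\|\partial_1u_0\|_1\le C$. This bounds $\partial_1W$ in $L^2$, and the equation then bounds $\partial_2W_2$. Since $A_{22}\ge c_0$, the formula for $W_2$ bounds $\|\partial_2u_0\|_1$.

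## 3. The averaging lemma

For a bounded function $p$ on $\mathbb R$, put
$$
[p]=\sup\Big\{\Big|\int_Ip\,\Big|:\ I\text{ an interval of length at most }1\Big\}.
$$
This is small if $p$ oscillates rapidly about zero. It is also small if $p$ is supported on a sparse set. We use both facts.

**Lemma 2.** *If $|p|\le M$, then*
$$
\Big|\int p\,Tw\,\overline{Tv}\Big|\le C_M\,(\eta+[p])^{1/2}\,\|w\|_1\|v\|_{1,\varepsilon}.
$$

*Proof.* Put $r=r_0+[p]$. On each interval $[n,n+1)$, $n\in\mathbb Z$, let $q$ be the mean of $p$ over that interval. Then $P(s)=\int_0^s(p-q)$ vanishes at the integers, and
$$
p=q+P',\qquad |q|\le\min(M,r)\le(Mr)^{1/2},\qquad |P|\le2r,\qquad |P'|\le2M.
$$
The contribution of $q$ satisfies the required bound by (1).

Let $\Phi=w\bar v\in W^{1,1}(\Omega_\varepsilon)$. Since $\chi_r(h)=1$ and $\Phi|_{t=d}=0$,
$$
\int P'\,T\Phi=-\int_{\Omega_\varepsilon}P'\,\partial_2(\chi_r\Phi)
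=\int_{\Omega_\varepsilon}\big(P\chi_r'\,\partial_1\Phi-P'\chi_r\,\partial_2\Phi\big).
$$
In the last step we integrated the term containing $\chi_r'$ by parts in $s$. There is no boundary term, because $\chi_r'$ is supported above the oscillations. The coefficients $P\chi_r'$ and $P'\chi_r$ are bounded by $2$ and $2M$, and they vanish for $t>2r$. Now apply (2). ∎

Let $L=\ell(\eta/\varepsilon)$, the mean value of $J$, and put
$$
\rho=J/L,\qquad \beta=\int_0^1|b'(y)|\,dy.
$$
Then $m=L\rho\,Ta$. Whatever the ratio $\eta/\varepsilon$, we have
$$
L\ge\max(1,\beta\eta/\varepsilon),\qquad 0<\rho\le C,\qquad [\rho-1]\le\beta\eta. \tag{6}
$$
The first bound follows from $J\ge\max(1,|h'|)$. Together with $J\le1+|h'|$, it gives $\rho\le1+\|b'\|_\infty/\beta$; if $\beta=0$, then $\rho=1$. For the third bound, whole periods contribute nothing to the integral of $J-L$. On an interval $I$ shorter than a period, both $\int_I(J-1)$ and $|I|(L-1)$ lie between $0$ and $\int_0^\varepsilon|h'|=\beta\eta$. Subtract them and divide by $L\ge1$.

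## 4. Proof of Theorem 1

The following estimate says that a trial function $U$ close to $u_0$ only has to satisfy the averaged boundary condition $LaU=W_2$ approximately.

**Proposition 3.** *Suppose that $U\in\mathcal V$ and $\tau\ge0$ satisfy*
$$
\Big|\int\rho\,T(LaU-W_2)\,\overline{Tv}\Big|\le\tau N(v)\qquad\text{for all }v\in\mathcal V. \tag{7}
$$
*Then*
$$
\|u_\varepsilon-u_0\|_{1,\varepsilon}+N(u_\varepsilon-U)\le C\big(\eta^{1/2}+\|U-u_0\|_{1,\varepsilon}+\tau\big).
$$

*Proof.* Put $v=U-u_\varepsilon\in\mathcal V$. The equation for $u_0$ gives
$$
Q_{\Omega_\varepsilon}(u_0,v)-(f,v)_{\Omega_\varepsilon}
=\int_{\Omega_\varepsilon}\operatorname{div}(W\bar v)
=\int_{\Omega_\varepsilon\cap S_{r_0}}\partial_1(W_1\bar v)-\int TW_2\,\overline{Tv}.
$$
Here we integrated $\partial_2(W_2\bar v)$ along vertical segments. The integral of $\partial_1(W_1\bar v)$ vanishes along almost every horizontal line above the layer.

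Since $B_\varepsilon(v,v)=B_\varepsilon(U,v)-(f,v)_{\Omega_\varepsilon}$ and $m=L\rho\,Ta$, it follows that
$$
\begin{aligned}
B_\varepsilon(v,v)={}&Q_{\Omega_\varepsilon}(U-u_0,v)+\int_{\Omega_\varepsilon\cap S_{r_0}}\partial_1(W_1\bar v)\\
&+\int(\rho-1)\,TW_2\,\overline{Tv}+\int\rho\,T(LaU-W_2)\,\overline{Tv}.
\end{aligned}
$$
In absolute value, the first term is at most $C\|U-u_0\|_{1,\varepsilon}N(v)$. The second and third are at most $C\eta^{1/2}N(v)$, by (2) and Lemma 2 respectively, using (5) and (6). The fourth is at most $\tau N(v)$. Now (4) bounds $N(v)$, and the triangle inequality finishes the proof. ∎

By (1) and (6), condition (7) always holds with
$$
\tau=C\,\|T(LaU-W_2)\|. \tag{8}
$$
It remains to choose $U$.

**Cases (b) and (c).** Take $U=u_0$. In (b), $W_2$ vanishes on $t=0$, so (3) and (8) give $\tau\le C\eta^{1/2}$. In (c), write
$$
Lau_0-W_2=\big(\ell(\alpha)au_0-W_2\big)+\big(L-\ell(\alpha)\big)au_0 .
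$$
The first summand vanishes on $t=0$, and $|L-\ell(\alpha)|\le\frac12\|b'\|_\infty^2\,|\eta^2/\varepsilon^2-\alpha^2|$. By (3) and (8),
$$
\tau\le C\big(\eta^{1/2}+|\eta^2/\varepsilon^2-\alpha^2|\big).
$$

In the other three cases $u_0|_{t=0}=0$. Put $U_0=(1-\chi_{r_0})u_0$, so that $TU_0=0$. By (3), then (1) and (5),
$$
\|U_0-u_0\|_1\le C\big(\|u_0\|_{H^1(S_{r_0})}+r_0^{-1}\|u_0\|_{L^2(S_{r_0})}\big)
\le C\|u_0\|_{H^1(S_{r_0})}\le C\eta^{1/2}.
$$

**Case (a).** Take $U=U_0$. Since $Tv=0$ on $\mathcal V$, condition (7) holds with $\tau=0$.

**Case (d).** Take
$$
U=U_0+\Big(1-\frac td\Big)\frac{W_2}{La}.
$$
As $1/a\in W^{1,\infty}(\Omega_0)$, we have $U\in V$ and $\|U-U_0\|_1\le C/L\le C\varepsilon/\eta$. Also $T(LaU-W_2)=-(h/d)\,TW_2$, so (8) gives $\tau\le C\eta\le C\eta^{1/2}$.

**Case (e).** Take $U=U_0$, so that the integral in (7) is $-\int\rho\,TW_2\overline{Tv}$. Let $E=\{s:Ta(s)<\delta\}$. Outside $E$ we have $\rho\le m/(L\delta)$, and Cauchy–Schwarz gives
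$$
\Big|\int_{\mathbb R\setminus E}\rho\,TW_2\,\overline{Tv}\Big|
\le\frac{\|\rho^{1/2}TW_2\|}{(L\delta)^{1/2}}\Big(\int m|Tv|^2\Big)^{1/2}
\le C\Big(\frac{\varepsilon}{\eta\delta}\Big)^{1/2}N(v).
$$
On $E$, apply Lemma 2 to $p=\rho\mathbf 1_E$. Since $[p]\le C\omega(\delta)$,
$$
\Big|\int_E\rho\,TW_2\,\overline{Tv}\Big|\le C\big(\eta+\omega(\delta)\big)^{1/2}N(v).
$$

In every case $\|U-u_0\|_{1,\varepsilon}+\tau\le C(\eta^{1/2}+R)$. Proposition 3 now proves Theorem 1. ∎

## 5. Supplement: both terms in (d) are needed

The authors of [1] left open whether the term $\eta^{1/2}$ in their Theorem 1.4 is sharp. Part (ii) below shows that it is.

**Proposition 4.** *Let the operator be $-\Delta$, with $a=1$ and $b$ nonconstant. Suppose that $\eta\to0$ and $\eta/\varepsilon\to\infty$. There are a fixed $f$ and a constant $c>0$ such that, for small $\varepsilon$:*

*(i) if $\eta^2/\varepsilon\to0$, then $\|u_\varepsilon-u_0\|_{1,\varepsilon}\ge c\,\varepsilon/\eta$;*

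*(ii) if $\eta^2/\varepsilon\to\infty$, then $\|u_\varepsilon-u_0\|_{1,\varepsilon}\ge c\,\eta^{1/2}$.*

*Proof.* Take a real $\varphi\in C_c^\infty(\mathbb R)$ with $\int\varphi^2=1$. Take a smooth $\zeta(t)$ equal to $1$ near $0$ and to $0$ near $d$. Put
$$
w=\varphi(s)\zeta(t),\qquad u_0=tw,\qquad f=(-\Delta-\mathrm i)u_0,\qquad e=u_\varepsilon-u_0\in V.
$$
Constants may now depend on $f$. For small $\varepsilon$ we have $Tw=TW_2=\varphi$ and $Tu_0=h\varphi$. Since $|h'|\le J\le1+|h'|$, we also have $L\sim\beta\eta/\varepsilon$.

Write $\|g\|_\rho^2=\int\rho|g|^2$. For $\varepsilon$-periodic $g$, write $\langle g\rangle$ for its mean. Integration by parts gives $\int g\varphi^2=\langle g\rangle+O(\varepsilon\|g\|_\infty)$. In particular, $\|\varphi\|_\rho\to1$.

The trial function of case (d) satisfies $TU=(1-h/d)\varphi/L$. By Proposition 3,
$$
L^{1/2}\|T(u_\varepsilon-U)\|_\rho\le N(u_\varepsilon-U)\le C(\eta^{1/2}+L^{-1}).
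$$
Consequently
$$
\big\|Te-(L^{-1}-h)\varphi\big\|_\rho\le C\big((\eta/L)^{1/2}+L^{-3/2}\big). \tag{9}
$$

(i) Here $L\eta\to0$, so (9) gives $\|Te\|_\rho=(1+o(1))/L$. The claim follows from $\|Te\|_\rho\le C\|e\|_{1,\varepsilon}$.

(ii) Here $L\eta\to\infty$, so (9) gives $\|Te+h\varphi\|_\rho=o(\eta)$. Put $\gamma=\langle\rho h\rangle/\eta$ and $p=\rho\,(h/\eta-\gamma)$. This function is uniformly bounded, $\varepsilon$-periodic and of mean zero, so $[p]\le C\varepsilon\le C\eta$. Since $\rho\ge|h'|/L$,
$$
\frac{\langle ph\rangle}{\eta}=\big\langle\rho\,(h/\eta-\gamma)^2\big\rangle
\ge\frac{\eta}{\varepsilon L}\int_0^1|b'|\,(b-\gamma)^2\,dy
\ge\frac{\eta}{\varepsilon L}\cdot\frac{(\max b-\min b)^3}{12}\ge c'>0.
$$
By Lemma 2,
$$
c'\eta-o(\eta)\le\Big|\int p\,Tw\,\overline{Te}\Big|\le C\eta^{1/2}\|e\|_{1,\varepsilon},
$$
which proves the claim. ∎

In this example, with $\eta=\varepsilon^\theta$, the operator norm therefore has exact order $\eta^{1/2}+\varepsilon/\eta$ for $0<\theta<1/2$ and for $2/3\le\theta<1$. I make no optimality claim for the intermediate exponents or for (e).

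## References

1. D. Borisov, G. Cardone, L. Faella, C. Perugia, *Uniform resolvent convergence for strip with fast oscillating boundary*, J. Differential Equations 255 (2013), 4378–4402; arXiv:1206.1771. Numbering follows the arXiv version.
2. O. A. Oleinik, A. S. Shamaev, G. A. Yosifian, *Mathematical Problems in Elasticity and Homogenization*, North-Holland, 1992, Ch. III, §4.
3. S. A. Nazarov, *Dirichlet problem in an angular domain with rapidly oscillating boundary: modeling of the problem and asymptotics of the solution*, St. Petersburg Math. J. 19 (2008), 297–326.
4. G. A. Chechkin, A. Friedman, A. L. Piatnitski, *The boundary-value problem in domains with very rapidly oscillating boundary*, J. Math. Anal. Appl. 231 (1999), 213–234.
5. D. I. Borisov, R. R. Suleimanov, *Operator estimates for problems in domains with singularly curved boundary: Dirichlet and Neumann conditions*, Dokl. RAN. Math. Inf. Proc. Upr. 515 (2024), 11–17.
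6. D. I. Borisov, R. R. Suleimanov, *On operator estimates for elliptic operators with mixed boundary conditions in two-dimensional domains with rapidly oscillating boundary*, Math. Notes 116 (2024), 182–199.
7. D. I. Borisov, R. R. Suleimanov, *On operator estimates for elliptic equations in two-dimensional domains with fast oscillating boundary and frequent alternation of boundary conditions*, Sb. Math. 216 (2025), 1037–1054.
8. C. Anné, O. Post, *Wildly perturbed manifolds: norm resolvent and spectral convergence*, arXiv:1802.01124.
9. D. I. Borisov, *Homogenization for operators with arbitrary perturbations in coefficients*, arXiv:2206.09331.
10. F. Belgacem, H. BelhadjAli, A. BenAmor, A. Thabet, *The Robin Laplacian in the large coupling limit: convergence and spectral asymptotic*, arXiv:1511.06086.
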